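\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\title{\bf Clique minors of quadratic order in 3-arc graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wood, Xu and Zhou proved that the Hadwiger number of the 3-arc graph of a digraph is at least its chromatic number $k$. We prove that it is at least $k^2/16-k$, and at least $k^2/3-3k$ for the 3-arc graph of an undirected graph. The exponent $2$ is best possible, and the constants cannot be raised above $1/4$ and $1/2$, respectively. If every vertex other than a sink has out-degree at least $d\ge 2k$, we obtain the asymptotically optimal bound $(1/2-o(1))kd$. We also prove a quadratic bound for odd minors.
\end{abstract}

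\section{Introduction}

A {\em $K_t$-minor} in a graph $G$ is given by $t$ pairwise disjoint vertex sets, called {\em branch sets}, such that each induces a connected subgraph and every two are joined by an edge. The largest such $t$ is the {\em Hadwiger number} $h(G)$. Hadwiger \cite{Had} conjectured in 1943 that $h(G)\ge\chi(G)$ for every graph $G$.

The inequality is true when $\chi(G)\le 6$ \cite{RST}, and for line graphs \cite{RS04} and quasi-line graphs \cite{CO}, but it has recently been disproved in general \cite{OAI}. Norin and Steiner \cite{NS} proved that $\chi(G)=O(h(G))$, and Norin \cite{Nor} proved that $\chi(G)\le 3h(G)-2$. See \cite{Wood} for a refinement and an account of these developments.

This paper concerns 3-arc graphs. They were introduced by Li, Praeger and Zhou \cite{LPZ} in connection with arc-transitive graphs, and extended to digraphs by Knor, Xu and Zhou \cite{KXZ}. Our digraphs are finite and loopless, and may have parallel arcs. We write $uv$ for an arc with tail $u$ and head $v$.

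\begin{definition}
{\em The {\em 3-arc graph} $X(D)$ of a digraph $D$ has the arcs of $D$ as its vertices. Arcs $uv$ and $xy$ are adjacent in $X(D)$ when some arc of $D$ joins $u$ and $x$, in either direction, and $v\ne x$ and $y\ne u$. For an undirected graph $G$, the graph $X(G)$ is the 3-arc graph of the digraph in which every edge of $G$ is replaced by two opposite arcs.}
\end{definition}

Wood, Xu and Zhou \cite{WXZ} proved that $h(X(D))\ge\chi(X(D))$ for every digraph $D$. To our knowledge no superlinear bound has appeared. Our main result determines the correct order of magnitude.

\begin{theorem}\label{th1}
If $D$ is a digraph with $\chi(X(D))\ge k$, then
\[
h(X(D))\ge \frac{k^2}{16}-k .
\]
For every $k\ge3$ there is a tournament $D$ with $\chi(X(D))\ge k$ and $h(X(D))\le (k+2)(k+3)/4$.
\end{theorem}

This improves on \cite{WXZ} for all $k>32$. For undirected graphs our upper and lower bounds differ asymptotically by a factor of $3/2$.

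\begin{theorem}\label{th2}
If $G$ is an undirected graph with $\chi(X(G))\ge k$, then
\[
h(X(G))\ge \frac{k^2}{3}-3k .
\]
For every $k\ge2$ we have $\chi(X(K_{k+1}))\ge k$ and $h(X(K_{k+1}))\le (k+1)^2/2$.
\end{theorem}

When the out-degrees are large, the bounds agree asymptotically.

\begin{theorem}\label{th3}
Let $k\ge3$ and $d\ge 2k$ be integers. Let $D$ be a digraph with $\chi(X(D))\ge k$ in which every vertex has either no out-neighbours or at least $d$. Then
\[
h(X(D))\ge (k-1)\big(\lfloor d/2\rfloor-2\big).
\]
Some such digraph satisfies $h(X(D))\le k(d+1)/2$.
\end{theorem}

A $K_t$-minor is {\em odd} if the vertices of its branch sets can be labelled $0$ and $1$ so that each branch set has a spanning tree whose edges join different labels, and every two branch sets are joined by an edge whose ends have the same label. Let $h_o(G)$ be the largest $t$ for which $G$ has an odd $K_t$-minor. The conjecture of Gerards and Seymour that $h_o(G)\ge\chi(G)$ is false in general \cite{KSSW}. The next theorem shows that it holds for 3-arc graphs of chromatic number at least $64$.

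\begin{theorem}\label{th4}
If $D$ is a digraph with $\chi(X(D))\ge k$, then $h_o(X(D))\ge k^2/32-k$.
\end{theorem}

The proofs are self-contained. We find a system of overlapping trees in the underlying graph of $D$, and turn each tree into linearly many branch sets of $X(D)$. The trees are grown using the path-parity argument of Reed and Seymour \cite{RS98}, which Kawarabayashi and Reed \cite{KR} adapted to odd minors. The idea of adding one path to two overlapping branch sets appears in Norin's proof \cite{Nor}; see also \cite{Wood}. The difficulty specific to 3-arc graphs is that an arc $uv$ is adjacent to no arc with tail $v$, so an arc cannot simply stand in for its tail. We deal with this by controlling which edges the trees share, and by setting aside a suitable set of vertices beforehand. Quadratic bounds with smaller constants can also be obtained by starting from the minors supplied by \cite{Nor,Wood}, but we do not use those results.

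We do not determine the best constants in Theorems \ref{th1} and \ref{th2}. We conjecture that they are $1/4$ and $1/2$, so that tournaments and complete graphs are asymptotically extremal. Lemma \ref{le-comp}(b) confirms the first value for digraphs whose underlying graph is perfect.

\section{Preliminaries}

Throughout, $G$ denotes the underlying simple graph of the digraph $D=(V(D),A(D))$. The {\em out-degree} $d^+(x)$ is the number of out-neighbours of $x$, and $d^+_U(x)$ is the number of them in a set $U$. A {\em sink} is a vertex of out-degree $0$, and $V^+$ is the set of vertices that are not sinks. If $D'$ is a subdigraph of $D$, then $X(D')$ is a subgraph of $X(D)$.

\begin{lemma}\label{le-tail}
For every digraph $D$,
\[
\chi(X(D))\le\chi(G[V^+])\le\chi(G)
\qquad\text{and}\qquad
h(X(D))\le \tfrac12\big(|A(D)|+|V^+|\big).
\]
\end{lemma}

\begin{proof}
Adjacent arcs have adjacent tails, so a proper colouring of $G[V^+]$ gives a proper colouring of $X(D)$ in which each arc takes the colour of its tail. In a clique minor of $X(D)$, the branch sets of size one form a clique. They therefore have distinct tails, and there are at most $|V^+|$ of them. All other branch sets contain at least two arcs.
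\end{proof}

\begin{lemma}\label{le-comp}
Let $D$ be a digraph on $n$ vertices without parallel arcs, and suppose that $G$ is complete. Let $\Delta^+$ be the maximum out-degree of $D$.
\begin{itemize}
\item[\rm (a)] Every independent set of $X(D)$ has at most $\max\{3,\Delta^++1\}$ elements.
\item[\rm (b)] If $n$ is odd, then $h(X(D))\ge n\lfloor (n-1)/4\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S$ be an independent set. Suppose that two arcs of $S$ have the same tail $u$. Then every arc of $S$ with a different tail has head $u$. Two arcs with head $u$ are adjacent, so $|S|\le\Delta^++1$. Now suppose that the tails are distinct. Then every two of the tails are joined by an arc of $S$, so $\binom{|S|}{2}\le|S|$ and $|S|\le3$.

(b) We may assume that $D$ is a tournament on $\mathbb Z_n$. For each $s\in\mathbb Z_n$, the arcs $uv$ with $u+v=s$ form a matching of size $(n-1)/2$. Choose $\lfloor(n-1)/4\rfloor$ disjoint pairs of arcs from each matching. The two arcs of a pair are adjacent in $X(D)$.

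Let $\{uv,xy\}$ be a chosen pair. Any other arc adjacent to neither $uv$ nor $xy$ is one of $ux,vx,xu,yu$. The only two of these without a common end are $vx$ and $yu$. If they formed a chosen pair, then $v+x=y+u$ and $u+v=x+y$, so $2(x-u)=0$ and $x=u$, which is false. Hence the chosen pairs are the branch sets of a clique minor.
\end{proof}

The next lemma removes few colours and leaves only vertices of large out-degree. A remaining vertex whose out-degree is close to the minimum sends almost all of its arcs into the removed set.

\begin{lemma}\label{le-order}
For every digraph $D$ and integer $t\ge1$, there is a set $U\subseteq V(D)$ such that $\chi(G-U)\le t$ and
\[
2d^+(x)-d^+_U(x)\ge t\qquad\text{for every }x\in U .
\]
\end{lemma}

\begin{proof}
Every nonempty digraph has a vertex with at least as many out-neighbours as in-neighbours. By repeatedly removing such a vertex and then reversing the order of removal, we can order $V(D)$ so that no vertex has more earlier in-neighbours than earlier out-neighbours.

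Process the vertices in this order. Give each one a colour from $\{1,\ldots,t\}$ not yet used on its neighbours, if there is such a colour, and put it in $U$ otherwise. Each $x\in U$ has at least $t$ earlier neighbours outside $U$. At most $d^+(x)-d^+_U(x)$ of these are out-neighbours, and by the choice of the order at most $d^+(x)$ are in-neighbours.
\end{proof}

We now define the structure from which the minors are built. Let $H$ be a graph and $I$ a set of indices. For each $i\in I$, let $T_i$ be a tree in $H$ with bipartition $(Y_i,Z_i)$, where $Y_i\ne\emptyset$. For each two distinct $i,j\in I$, let one edge of $H$ between $Y_i$ and $Y_j$ be specified; call it a {\em link}. For $x\in V(T_i)$, let $\Gamma_i(x)$ consist of the neighbours of $x$ in $T_i$ and, if $x\in Y_i$, the other ends of the links at $x$. These trees and links form a {\em frame} if
\begin{itemize}
\item[(F1)] the sets $Y_i$ are pairwise disjoint, and the sets $Z_i$ are pairwise disjoint;
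\item[(F2)] $|\Gamma_i(x)\cap\Gamma_j(x)|\le2$ whenever $x\in Y_i\cap Z_j$.
\end{itemize}
By (F1), each vertex lies in at most two trees. Deleting a tree together with its links leaves a frame. A {\em $q$-frame} is a frame with $q$ trees in which every tree has an edge and $|\Gamma_i(x)|\le q$ for all $i$ and all $x\in V(T_i)$.

\begin{lemma}\label{le-lift}
Let $q,m\ge1$ be integers and let $U\subseteq V(D)$. Suppose that $G[U]$ has a $q$-frame, and that every $x\in U$ satisfies
\begin{equation}\label{eq1}
d^+(x)\ge 2m+4
\qquad\text{and}\qquad
2d^+(x)-\min\{d^+_U(x),q\}\ge 3m+5 .
\end{equation}
Then $X(D)$ has a $K_{qm}$-minor with branch sets $B_{i,r}$, where $1\le i\le q$ and $1\le r\le m$.

Moreover, the arcs in these sets can be labelled $0$ and $1$ so that each $B_{i,r}$ has a spanning tree whose edges join different labels, and whenever $i\ne j$ some edge between $B_{i,r}$ and $B_{j,s}$ has both ends labelled $0$.
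\end{lemma}

\begin{proof}
Keep only one arc from each class of parallel arcs, so that distinct arcs with the same tail have distinct heads. Root each tree $T_i$. Let $p_i(x)$ be the parent of $x$ in $T_i$; if $x$ is the root, let $p_i(x)$ be one of its children.

An {\em $i$-slot} at $x\in V(T_i)$ is a set of arcs with tail $x$, none with head $p_i(x)$, that consists of either two arcs or one arc whose head is outside $\Gamma_i(x)$. In both cases the following holds:
\begin{equation}\label{eq2}
\text{for each $y\in\Gamma_i(x)$, an $i$-slot at $x$ contains an arc whose head is not $y$.}
\end{equation}

We first show that at each vertex $x$ we can choose $m$ $i$-slots for every $i$ with $x\in V(T_i)$, with all these slots pairwise disjoint. Suppose that $x$ lies in $T_i$ and $T_j$. (If $x$ lies only in $T_i$, use the same argument with $\Gamma_j(x)=\emptyset$ and no $p_j(x)$.) Discard the arcs from $x$ to $p_i(x)$, to $p_j(x)$, and to $\Gamma_i(x)\cap\Gamma_j(x)$. By (F2) and \eqref{eq1}, the number $w$ of remaining arcs with tail $x$ satisfies
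\[
w\ge d^+(x)-4\ge 2m .
\]
Let $b_i$ and $b_j$ count the remaining arcs with heads in $\Gamma_i(x)$ and $\Gamma_j(x)$, respectively. No arc is counted twice, so $b_i+b_j\le w$. By symmetry assume that $b_i\ge b_j$.

At most $\min\{d^+_U(x),q\}$ out-neighbours of $x$ lie in $\Gamma_i(x)$, and at most one discarded arc has its head outside $\Gamma_i(x)$. Hence $w-b_i\ge d^+(x)-\min\{d^+_U(x),q\}-1$, and \eqref{eq1} gives
\begin{equation}\label{eq3}
2w-b_i\ge 3m .
\end{equation}
There are $w-b_j\ge w/2\ge m$ remaining arcs with heads outside $\Gamma_j(x)$. Choose $m$ of them as $j$-slots of size one, taking as many as possible with heads in $\Gamma_i(x)$. If $b_i\le m$, then each of the $w-m\ge m$ unused arcs forms an $i$-slot. If $b_i>m$, then $w-b_i$ unused arcs form $i$-slots on their own, and the other $b_i-m$ can be taken in pairs. By \eqref{eq3}, the number of $i$-slots obtained is
\[
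w-b_i+\Big\lfloor\frac{b_i-m}{2}\Big\rfloor=\Big\lfloor\frac{2w-b_i-m}{2}\Big\rfloor\ge m .
\]
So the slots can be chosen as claimed.

Let $B_{i,r}$ be the union, over $x\in V(T_i)$, of the $r$-th $i$-slot at $x$. These $qm$ sets are pairwise disjoint. Label an arc of $B_{i,r}$ with $0$ if its tail is in $Y_i$, and with $1$ if its tail is in $Z_i$.

We check that $B_{i,r}$ is connected. Let $y$ be a child of $x$ in $T_i$. No arc in the slot at $y$ has head $x$, and by \eqref{eq2} some arc in the slot at $x$ does not have head $y$. Thus every arc in the slot at $y$ is adjacent to an arc in the slot at $x$. It follows that every arc of $B_{i,r}$ is connected to an arc in the slot at the root $\rho$. Furthermore, every arc in the slot at $\rho$ is adjacent to every arc in the slot at $p_i(\rho)$. So $B_{i,r}$ is connected, and all the edges used join different labels.

Finally, consider distinct sets $B_{i,r}$ and $B_{j,s}$. If $i=j$, let $\{x,y\}$ be an edge of $T_i$. If $i\ne j$, let $\{x,y\}$ be the link with $x\in Y_i$ and $y\in Y_j$. In both cases $y\in\Gamma_i(x)$ and $x\in\Gamma_j(y)$. By \eqref{eq2}, $B_{i,r}$ contains an arc $xx'$ with $x'\ne y$, and $B_{j,s}$ contains an arc $yy'$ with $y'\ne x$. These arcs are adjacent in $X(D)$, and both are labelled $0$ when $i\ne j$.
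\end{proof}

\section{Proof of Theorem \ref{th1}}

The main step is to construct a frame.

\begin{lemma}\label{le-frame}
Let $q\ge1$ be an integer. Every graph $H$ with $\chi(H)>q$ has a $q$-frame.
\end{lemma}

\begin{proof}
Consider a frame in $H$ indexed by a set $I\subseteq\{1,\ldots,q\}$, together with a nonempty set $C\subseteq V(H)$ that is disjoint from its trees and induces a connected subgraph. For $i\in I$, let $N_i$ be the set of vertices of $C$ with a neighbour in $Y_i$. A colouring of a subset of $C$ is {\em admissible} if it is proper, uses colours from $\{1,\ldots,q\}$, and for each $i\in I$ gives colour $i$ to no vertex of $N_i$. Call the frame and $C$ a {\em configuration} if
\begin{itemize}
\item[(a)] $N_i\ne\emptyset$ for every $i\in I$;
\item[(b)] every tree with only one vertex is disjoint from all the other trees;
\item[(c)] $C$ has no admissible colouring.
\end{itemize}
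The empty frame and the vertex set of a component of $H$ with chromatic number greater than $q$ form a configuration. Choose a configuration with $|C|$ minimum.

We show that $I=\{1,\ldots,q\}$. Suppose instead that there is a colour $c\in\{1,\ldots,q\}\setminus I$. In each case below we find a nonempty set $B\subseteq C$ and an admissible colouring $f$ of $B$. We then enlarge the frame by the vertices of $B$, keeping (F1), (F2) and (b), so that each $v\in B$ is placed in $Y_{f(v)}$.

This gives a contradiction. Indeed, suppose that every component of $H[C\setminus B]$ had a colouring admissible for the enlarged frame. Together with $f$, these would form an admissible colouring of $C$ for the original frame, contrary to (c). So some component, with vertex set $C'$, has no such colouring. Deleting the trees $T_i$ for which $Y_i$ has no neighbour in $C'$ gives a configuration with $|C'|<|C|$.

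In every enlargement, each vertex of $B$ is placed in one set $Y_i$ and at most one set $Z_j$, so (F1) is kept. Every new tree edge or link has an end in $B$, and an old tree $T_j$ is only extended at vertices of $Y_j$. Thus for an old vertex $x\in Y_i\cap Z_j$, the set $\Gamma_j(x)$ is unchanged and is disjoint from $B$, while $\Gamma_i(x)$ gains only vertices of $B$. So (F2) needs checking only at vertices of $B$. Condition (b) will be clear in each case.

For distinct $i,j\in I$, an {\em $(i,j)$-path} is an induced path in $H[C]$ with at least two vertices, such that one end is its only vertex in $N_i$ and the other end is its only vertex in $N_j$.

\medskip
{\bf Case 1.} Some $(i,j)$-path has an even number of vertices.

\medskip
Write the path as $(v_1,\ldots,v_{2r})$ with $v_1\in N_i$ and $v_{2r}\in N_j$, and let $B$ be its vertex set. Colour $v_2,v_4,\ldots,v_{2r}$ with $i$, and $v_1,v_3,\ldots,v_{2r-1}$ with $j$. This colouring is admissible.

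Add the path to $T_i$ by an edge from $v_1$ to $Y_i$, and add it to $T_j$ by an edge from $v_{2r}$ to $Y_j$. The vertices coloured $i$ join $Y_i$ and $Z_j$, and those coloured $j$ join $Y_j$ and $Z_i$. Each $x\in B$ has $|\Gamma_i(x)|\le2$, so (F2) holds.

\medskip
{\bf Case 2.} For all distinct $i,j\in I$, every $(i,j)$-path has an odd number of vertices.

\medskip
Let $B$ be a minimal nonempty subset of $C$ that induces a connected subgraph and meets $N_i$ for every $i\in I$. Such a set exists by (a).

\medskip
{\bf Case 2.1.} $|B|=1$: Colour the vertex of $B$ with $c$, and make it a new tree $T_c$ with $Y_c=B$. It has a neighbour in each $Y_i$ with $i\in I$, which gives the new links. It lies in no other tree, so (F2) and (b) hold.

\medskip
{\bf Case 2.2.} $|B|\ge2$: We first determine the structure of $H[B]$.

\medskip
{\bf Claim 1.} $H[B]$ is bipartite.

\medskip
{\em Proof.} Suppose that $H[B]$ contains an odd cycle $Q$. For $v\in V(Q)$, let $L_v$ be the vertex set of the component of $H[B]-v$ that contains $Q-v$, and let $R_v:=B\setminus L_v$. Then $H[R_v]$ is connected and contains $v$. By the minimality of $B$, there is an index $i(v)$ such that $N_{i(v)}$ misses $L_v$, and hence meets $R_v$. Let $P_v$ be a shortest path in $H[R_v]$ from $v$ to $N_{i(v)}$.

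Let $v$ and $v'$ be consecutive on $Q$. The connected set $R_{v'}$ contains $v'$ but not $v$, so $R_{v'}\subseteq L_v$. Likewise $R_v\subseteq L_{v'}$. Thus $R_v$ and $R_{v'}$ are disjoint, $\{v,v'\}$ is the only edge between them, and $i(v)\ne i(v')$. It follows that $P_v$, $P_{v'}$ and the edge $\{v,v'\}$ form an $(i(v),i(v'))$-path. Therefore $|V(P_v)|$ and $|V(P_{v'})|$ have different parities. This cannot hold for all consecutive pairs on an odd cycle. $\diamond$

\medskip
Let $T$ be a spanning tree of $H[B]$. For each leaf $\ell$ of $T$, the set $B\setminus\{\ell\}$ is nonempty and connected. By minimality, there is an index $j(\ell)\in I$ with
\begin{equation}\label{eq4}
N_{j(\ell)}\cap B=\{\ell\}.
\end{equation}
Distinct leaves have distinct indices. Fix a leaf $\ell_0$, and let $S$ be the side of the bipartition of $H[B]$ that contains $\ell_0$.

\medskip
{\bf Claim 2.} $S$ meets $N_i$ for every $i\in I$, and $S$ contains every leaf of $T$.

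\medskip
{\em Proof.} If $\ell_0\notin N_i$, then a shortest path in $H[B]$ from $\ell_0$ to $N_i$ is a $(j(\ell_0),i)$-path. It has an odd number of vertices, so it ends in $S$. This proves the first assertion, and the second follows from \eqref{eq4}. $\diamond$

\medskip
Root $T$ anywhere, and at each vertex that has children select the edge to one child. The selected edges partition $B$ into paths, possibly with only one vertex. Each path ends at a childless vertex $\ell$, which is a leaf of $T$; denote this path by $P^\ell$.

Colour $S$ with $c$, and colour $V(P^\ell)\setminus S$ with $j(\ell)$ for each path $P^\ell$. This colouring is admissible by Claims 1 and 2 and by \eqref{eq4}.

Add the new tree $T_c:=T$, with $Y_c:=S$ and $Z_c:=B\setminus S$. By Claim 2, for each $i\in I$ we can choose a link from $S$ to the old set $Y_i$. Then add each path $P^\ell$ to $T_{j(\ell)}$ by an edge from $\ell$ to $Y_{j(\ell)}$. Since $\ell\in S$, the vertices of $P^\ell$ in $S$ join $Z_{j(\ell)}$, and the others join $Y_{j(\ell)}$. No link has an end in $B\setminus S$. Hence every $x\in V(P^\ell)$ has $|\Gamma_{j(\ell)}(x)|\le2$, and (F2) holds.

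\medskip
Each case gives a contradiction, so $I=\{1,\ldots,q\}$. It remains to turn this frame into a $q$-frame.

Let $u_1,\ldots,u_s$ be the vertices of the one-vertex trees. If $s=1$ and $Y_i=\{u_1\}$ is that tree, attach a vertex of $N_i$ to $u_1$. If $s\ge2$, then $u_1,\ldots,u_s$ are pairwise joined by links; attach $u_{a+1}$ to the tree of $u_a$ for each $a$, with subscripts modulo $s$. Each attached vertex becomes a leaf in a set $Z_i$. By (b) and the disjointness of $C$ from the trees, it was in no set $Z_j$ before. So (F1) and (F2) still hold, and every tree now has an edge.

Finally, replace each $T_i$ by a minimal subtree that has an edge and contains the ends in $Y_i$ of the $q-1$ links at $Y_i$. This keeps (F1) and (F2). If the subtree is a single edge, then $|\Gamma_i(x)|\le 1+(q-1)=q$ for both of its vertices. Otherwise every leaf is in $Y_i$ and is an end of a link. Then, for each vertex $x$, every component of $T_i-x$ contains the end in $Y_i$ of one of these $q-1$ links, so $|\Gamma_i(x)|\le q-1$.
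\end{proof}

We now prove the lower bound in Theorem \ref{th1}. It is trivial for $k\le16$, so assume that $k\ge17$. Let $m$ be an integer nearest to $(k-8)/8$, and let $q:=k-8-4m$. Then
\begin{equation}\label{eq5}
1\le m\le \frac k8-\frac12
\qquad\text{and}\qquad
q\ge\frac k2-6>0 .
\end{equation}
Apply Lemma \ref{le-order} with $t=4m+7$ to obtain a set $U$. Since $\chi(G)\ge k$ by Lemma \ref{le-tail},
\[
\chi(G[U])\ge k-(4m+7)>q .
\]
So $G[U]$ has a $q$-frame by Lemma \ref{le-frame}. Every $x\in U$ satisfies $2d^+(x)-d^+_U(x)\ge4m+7$. This gives $d^+(x)\ge2m+4$, and also the second inequality in \eqref{eq1}. By Lemma \ref{le-lift},
\begin{equation}\label{eq6}
h(X(D))\ge qm=\frac{(k-8)^2}{16}-4\Big(m-\frac{k-8}{8}\Big)^2\ge\frac{(k-8)^2}{16}-1>\frac{k^2}{16}-k .
\end{equation}

For the example, let $k\ge3$, let $n$ be the odd member of $\{k+1,k+2\}$, and let $D$ be a regular tournament on $n$ vertices. Then $n\ge5$, so by Lemma \ref{le-comp}(a) every independent set of $X(D)$ has at most $(n+1)/2$ elements. Hence
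\[
\chi(X(D))\ge\frac{n(n-1)}{n+1}>n-2,
\]
and so $\chi(X(D))\ge n-1\ge k$. By Lemma \ref{le-tail}, $h(X(D))\le n(n+1)/4\le(k+2)(k+3)/4$. \qed

\section{Proofs of Theorems \ref{th2}, \ref{th3} and \ref{th4}}

\begin{proof}[Proof of Theorem \ref{th2}]
The lower bound is trivial for $k\le9$, so assume that $k\ge10$. By Lemma \ref{le-tail}, $\chi(G)\ge k$. Let $U$ be a minimal vertex set with $\chi(G[U])\ge k$. Every vertex of $U$ has degree at least $k-1$, and this degree is its out-degree in the digraph defining $X(G)$.

Let $q:=k-1$ and $m:=\lfloor(k-6)/3\rfloor$. Each $x\in U$ has $d^+(x)\ge k-1\ge3m+5$, which implies both inequalities in \eqref{eq1}. By Lemmas \ref{le-frame} and \ref{le-lift},
\[
h(X(G))\ge(k-1)\Big\lfloor\frac{k-6}{3}\Big\rfloor\ge\frac{(k-1)(k-8)}{3}>\frac{k^2}{3}-3k .
\]

For $k\ge2$, the graph $X(K_{k+1})$ has $k(k+1)$ vertices, and its independent sets have size at most $k+1$ by Lemma \ref{le-comp}(a). So its chromatic number is at least $k$. Its Hadwiger number is at most $(k+1)^2/2$ by Lemma \ref{le-tail}.
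\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $U:=V^+$, $q:=k-1$ and $m:=\lfloor d/2\rfloor-2\ge1$. By Lemma \ref{le-tail}, $\chi(G[U])>q$. Each $x\in U$ satisfies $d^+(x)\ge d\ge2m+4$ and
\[
2d^+(x)-q\ge 2d-k+1\ge\frac{3d}{2}+1\ge3m+5 .
\]
Lemmas \ref{le-frame} and \ref{le-lift} give $h(X(D))\ge qm$.

For the example, take a tournament on $k$ vertices and add arcs to new sinks until each of its vertices has out-degree $d$. Choosing one added arc at each vertex of the tournament gives a clique of size $k$ in $X(D)$, so $\chi(X(D))\ge k$. There are $kd$ arcs, so $h(X(D))\le k(d+1)/2$ by Lemma \ref{le-tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
We may assume that $k\ge33$. Take $q$, $m$ and the labelled sets $B_{i,r}$ from the proof of Theorem \ref{th1} and Lemma \ref{le-lift}. Let $s:=\lfloor q/2\rfloor$. By \eqref{eq5}, $s\ge k/4-7/2\ge m$. So there is an $m$-regular simple bipartite graph $F$ with sides $\{1,\ldots,s\}$ and $\{s+1,\ldots,2s\}$.

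Exchange the labels $0$ and $1$ in every set $B_{j,r}$ with $j>s$. To each edge $\{i,j\}$ of $F$, where $i\le s<j$, assign one set $B_{i,r}$ and one set $B_{j,r'}$, using no set twice. Let $B^{ij}$ be their union. These two sets are now joined by an edge whose ends have different labels, so $B^{ij}$ has a spanning tree whose edges join different labels.

Consider distinct unions $B^{ij}$ and $B^{i'j'}$. If $i\ne i'$, they are joined by an edge with both ends labelled $0$. Otherwise $j\ne j'$, and they are joined by an edge with both ends labelled $1$. Thus the $sm$ unions form an odd clique minor. By \eqref{eq5} and \eqref{eq6},
\[
h_o(X(D))\ge sm\ge\frac{qm-m}{2}\ge\frac{k^2}{32}-k . \qedhere
\]
\end{proof}

\end{document}
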